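\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of the Kevei--Mason theorem\\ on Breiman's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the average $\sum X_iY_i/\sum Y_i$ of i.i.d.\ centered random
variables $X_i$, taken with independent i.i.d.\ positive weights $Y_i$. Kevei
and Mason proved, under a regularity condition on the characteristic function
of $X_1$, that a nondegenerate limit law forces the tail of $Y_1$ to vary
regularly with index in $(-1,0]$. We give a two-page proof. The Drasin--Shea
theorem, on which the original argument rests, is replaced by a comparison of
the upper and lower limits of one logarithmic derivative. A separate supplement
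removes the regularity condition, and so recovers the full conjecture of
Breiman, recently announced by Lenzi.
\end{abstract}

\section{Introduction and results}

Throughout, $Y,Y_1,Y_2,\ldots$ are i.i.d.\ positive nondegenerate random
variables with tail $\overline G(x)=\PP\{Y>x\}$, and $X,X_1,X_2,\ldots$ is an
i.i.d.\ sequence independent of them, with $X$ nondegenerate and
$\E|X|<\infty$. The characteristic function of a random variable $Z$ is written
$\phi_Z$. The classes of functions that vary regularly with index $\rho$ at
infinity and at zero are $\RV_\infty(\rho)$ and $\RV_0(\rho)$. For
$0\le\beta<1$ we abbreviate $\overline G\in\RV_\infty(-\beta)$ to
$Y\in D(\beta)$. When $\beta>0$ this is the condition for $Y$ to be attracted
to a $\beta$-stable law.

We are concerned with the weighted averages
\[
T_n=\sum_{j=1}^nX_jY_j\Big/\sum_{j=1}^nY_j ,\qquad n\ge1.
\]
Breiman \cite[Proposition 2 and Theorem 3]{Brei} showed that the condition
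\begin{equation}\label{DB}
Y\in D(\beta)\quad\text{for some }0\le\beta<1
\end{equation}
is sufficient for
\begin{equation}\label{dist}
T_n\to_d T\quad\text{as }n\to\infty,\quad\text{for some nondegenerate }T.
\end{equation}
He obtained a converse by assuming convergence for all integrable $X$, and
conjectured that (\ref{dist}) for a single $X$ already gives (\ref{DB}). Mason
and Zinn \cite{MZ} confirmed this when $X$ has a finite moment of order greater
than 2. The purpose of this note is to give a short proof of the following
extension of their result, due to Kevei and Mason \cite{KM16}.

\medskip\noindent\textbf{Theorem}
\textit{Let $\E X=0$. Suppose that there are $1<\alpha\le2$, $c>0$ and a
positive function $L$, slowly varying at zero, such that
\begin{equation}\label{alpha}
-\log\Re\phi_X(t)\sim c\,|t|^\alpha L(|t|)\quad\text{as }t\to0,
\end{equation}
where $\liminf_{t\searrow0}L(t)>0$ if $\alpha=2$. Then (\ref{dist}) implies
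(\ref{DB}).}

\medskip
Centering $X$ merely shifts $T_n$, so together with Breiman's sufficient
condition this yields an equivalence.

\medskip\noindent\textbf{Corollary}
\textit{If $X-\E X$ meets the hypotheses of the theorem, then (\ref{dist})
holds if and only if (\ref{DB}) does.}

\medskip\noindent\textbf{Remark 1}
As noted in \cite{KM16}, the hypotheses cover every centered $X$ that has
finite variance or is attracted to a stable law of index $1<\alpha<2$.

\medskip\noindent\textbf{Remark 2}
Limits of $T_n$ along subsequences are studied by Kevei and Mason \cite{KM12}
and by Pavlenkov \cite{Pav}. The latter paper reports that a preprint of Lenzi
\cite{Lenzi} claims the conjecture for all integrable $X$. We return to this in
Proposition 3.

\medskip
As in \cite{KM16}, the theorem is split into two statements about the power
sums
\[
S_n(\alpha)=\sum_{j=1}^nR_j^\alpha,\qquad\text{where}\quad
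R_j=R_{j,n}=\frac{Y_j}{Y_1+\dots+Y_n}.
\]

\noindent\textbf{Proposition 1}
\textit{Under the hypotheses of the theorem, (\ref{dist}) implies that}
\begin{equation}\label{gam}
\gamma=\lim_{n\to\infty}\E S_n(\alpha)\quad\textit{exists and is positive.}
\end{equation}

\noindent\textbf{Proposition 2}
\textit{If (\ref{gam}) holds for some $1<\alpha\le2$, then so does
(\ref{DB}).}

\medskip
Both statements come from \cite{KM16}. For $\alpha=2$ the second goes back to
Fuchs, Joffe and Teugels \cite{FJT}; see also \cite{MZ}. The proof of
Proposition 1 in \cite{KM16} works with complex logarithms, Potter bounds and
subsequential limits of the functions $y\mapsto\E S_n(y)$, which must be shown
to be continuous. We use instead one estimate that is uniform in $n$.

For Proposition 2 we keep the reduction, made in \cite{KM16} after
\cite{Brei,MZ}, to the statement that a certain monotone function is
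asymptotically proportional to a fractional integral of itself. The difficulty
is to deduce regular variation from this, and there \cite{KM16} invokes the
Drasin--Shea theorem \cite[Theorem 5.2.3]{BGT}. Our main observation, Lemma 1
below, is that the kernel is monotone and that this permits a direct proof by
Fatou's lemma. The logarithmic derivative used there is the one in the converse
half of Karamata's theorem \cite[Theorem 1.6.1]{BGT}, which covers the constant
kernel $\alpha=2$.

The last proposition is a supplement and plays no part in the proof of the
theorem. Combined with Proposition 2, it gives Breiman's conjecture in full.

\medskip\noindent\textbf{Proposition 3}
\textit{If $\E X=0$ and (\ref{dist}) holds, then (\ref{gam}) holds for some
$1<\alpha\le2$.}

\medskip
We claim no priority for this. We have not consulted the text of \cite{Lenzi},
but as we recall its abstract, it extracts a convergent expected power sum by
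Fourier--Mellin identities and then applies a ratio Tauberian argument. The
idea of using Mellin transforms in Proposition 3 should therefore be credited
to Lenzi.

\section{Proofs}

The proof of the theorem uses the uniform convergence theorem for regularly
varying functions and two standard forms of Karamata's Tauberian theorem.

\begin{itemize}
\item[(U)] If $u\in\RV_0(\rho)$ with $\rho>0$, then $u(rt)/u(t)\to r^\rho$ as
$t\searrow0$, uniformly in $0<r\le1$. (Apply \cite[Theorem 1.5.2]{BGT} to
$u(1/x)$.)
\item[(K1)] If $U$ is a distribution function on $(0,\infty)$, $\gamma>0$, and
$\int_0^\infty e^{-\lambda y}\dd U(y)\sim\gamma/\lambda$ as $\lambda\to\infty$,
then $U(y)\sim\gamma y$ as $y\searrow0$ \cite[Theorem 1.7.1$'$]{BGT}.
\item[(K2)] If $u\ge0$ is monotone and $\int_0^\infty e^{-tx}u(x)\dd x$, as a
function of $t$, belongs to $\RV_0(-\rho)$ with $\rho>0$, then
$u\in\RV_\infty(\rho-1)$ \cite[XIII.5, Theorem 4]{Feller}.
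\end{itemize}

For $1<\alpha\le2$ let
\[
k(b)=(\alpha-1)(1-b)^{\alpha-2},\qquad 0\le b<1.
\]
This is a probability density with $k(0)>0$ and $k'\ge0$.

\medskip\noindent\textbf{Lemma 1}
\textit{Let $g:(0,\infty)\to(0,1]$ be continuous and nondecreasing, and put
$f(t)=\int_0^1g(t/b)k(b)\dd b$. If $g(t)/f(t)\to\gamma>0$ as $t\searrow0$, then
$g\in\RV_0(\beta)$ for some $0\le\beta<1$.}

\smallskip\noindent\textit{Proof}
Define
\[
I(t)=\int_t^\infty\frac{g(s)}{s^2}\dd s,\qquad
q(t)=-\frac{tI'(t)}{I(t)}=\frac{g(t)}{tI(t)}.
\]
Since $g$ is nondecreasing, $0<q\le1$. We show that $q(t)$ has a positive limit
as $t\searrow0$.

The substitution $s=t/b$ gives $\int_0^1g(t/b)\dd b=tI(t)$, and
$\int_a^1g(t/b)\dd b=tI(t)-tI(t/a)$ for $0<a<1$. Insert
$k(b)=k(0)+\int_0^bk'(a)\dd a$ into the definition of $f$, use Fubini's theorem
and divide by $tI(t)$. The result is
\begin{equation}\label{key}
q(t)\,\frac{f(t)}{g(t)}
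=k(0)+\int_0^1\left[1-\frac{I(t/a)}{I(t)}\right]k'(a)\dd a ,
\end{equation}
where, by the definition of $q$,
\begin{equation}\label{ratio}
\frac{I(t/a)}{I(t)}=\exp\left\{-\int_t^{t/a}q(s)\,\frac{\mathrm{d}s}{s}\right\}.
\end{equation}

Let $m$ and $M$ be the lower and upper limits of $q(t)$ as $t\searrow0$. By
(\ref{ratio}), for fixed $a$ the bracket in (\ref{key}) has lower limit at
least $1-a^m$ and upper limit at most $1-a^M$. It always lies between $0$ and
$1-a$, and $(1-a)k'(a)=(2-\alpha)k(a)$ is integrable. Fatou's lemma therefore
applies in both directions:
\[
\frac m\gamma\ge k(0)+\int_0^1(1-a^m)k'(a)\dd a,\qquad
\frac M\gamma\le k(0)+\int_0^1(1-a^M)k'(a)\dd a .
\]
In particular $m\ge\gamma k(0)>0$. For $x>0$, writing
$1-a^x=\int_a^1xb^{x-1}\dd b$ shows that
\[
k(0)+\int_0^1(1-a^x)k'(a)\dd a=x\int_0^1b^{x-1}k(b)\dd b .
\]
After division by $m$ and by $M$, the two inequalities thus become
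\[
\int_0^1b^{m-1}k(b)\dd b\le\frac1\gamma\le\int_0^1b^{M-1}k(b)\dd b .
\]
But $\int_0^1b^{x-1}k(b)\dd b$ is strictly decreasing in $x>0$. Hence $M\le m$,
that is, $q(t)\to m\in(0,1]$. Now (\ref{ratio}) gives $I\in\RV_0(-m)$, and so
$g(t)=tq(t)I(t)$ belongs to $\RV_0(1-m)$. \hfill$\Box$

\medskip\noindent\textit{Proof of Proposition 1}
For $t>0$ put
\[
h(t)=1-\Re\phi_X(t),\qquad \eta(t)=\sup_{0<u\le t}\frac{|1-\phi_X(u)|}{u}.
\]
Then $\eta\le\E|X|$, and $\eta(t)\to0$ as $t\searrow0$ because $\E X=0$. If
$|z_j|\le1$ and $\Delta=\sum_j|1-z_j|$, the identity
$1-\prod_jz_j=\sum_j(1-z_j)z_1\cdots z_{j-1}$ yields
\[
\Big|1-\prod_jz_j\Big|\le\Delta,\qquad
\Big|1-\prod_jz_j-\sum_j(1-z_j)\Big|\le\Delta^2 ,
\]
the second bound by applying the first to the partial products. Take
$z_j=\phi_X(tR_j)$. Then $\phi_{T_n}(t)=\E\prod_jz_j$, and
$\Delta\le t\,\eta(t\max_jR_j)\le t\,\eta(t)$ because $\sum_jR_j=1$. Thus for
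all $n$ and all $t>0$,
\begin{align}
|1-\phi_{T_n}(t)|&\le t\,\E\,\eta\big(t\max_jR_j\big),\label{first}\\
\Big|1-\Re\phi_{T_n}(t)-\E\sum_{j=1}^nh(tR_j)\Big|&\le t^2\eta(t)^2.
\label{second}
\end{align}

By (\ref{alpha}), $h(t)\sim ct^\alpha L(t)$ as $t\searrow0$. Hence
$t^2=O(h(t))$, where for $\alpha=2$ we use the assumption on $L$. Also
$h(t)/t\in\RV_0(\alpha-1)$, so by (U)
\[
\varepsilon(t)=\sup_{0<r\le1}\frac1r\left|\frac{h(rt)}{h(t)}-r^\alpha\right|
\to0\quad\text{as }t\searrow0.
\]
Divide (\ref{second}) by $h(t)$ and use $\sum_jR_j=1$ again. For small $t>0$
and all $n$ we get
\[
\left|\frac{1-\Re\phi_{T_n}(t)}{h(t)}-\E S_n(\alpha)\right|
\le\varepsilon(t)+\frac{t^2\eta(t)^2}{h(t)} .
\]
For fixed $t$ the quotient on the left converges as $n\to\infty$, by
(\ref{dist}). The right side does not depend on $n$ and tends to $0$ with $t$.
So $\E S_n(\alpha)$ is a Cauchy sequence.

Finally, suppose that $\E S_n(\alpha)\to0$ along some subsequence. Along it
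$\max_jR_j\le S_n(\alpha)^{1/\alpha}\to0$ in probability. Then (\ref{first})
and bounded convergence give $\phi_T\equiv1$, although $T$ is nondegenerate.
The limit is therefore positive. \hfill$\Box$

\medskip\noindent\textit{Proof of Proposition 2}
For $a>0$ let $\xi_a$ be independent of $Y$ with density
$u^{a-1}e^{-u}/\Gamma(a)$, $u>0$, and let $g_a$ be the distribution function of
$\xi_a/Y$. Its density is $t^{a-1}\E(Y^ae^{-tY})/\Gamma(a)$, and
$g_1(t)=1-\E e^{-tY}$. From
$y^{-a}=\int_0^\infty t^{a-1}e^{-ty}\dd t/\Gamma(a)$ we obtain
\begin{equation}\label{laplace}
\E S_n(a)=n\,\E\frac{Y_1^a}{(Y_1+\dots+Y_n)^a}
=n\int_0^\infty(1-g_1(t))^{n-1}\dd g_a(t).
\end{equation}
The function $\Phi=-\log(1-g_1)$ is an increasing bijection of $(0,\infty)$
onto itself. By (\ref{laplace}), the Laplace--Stieltjes transform of
$U=g_\alpha\circ\Phi^{-1}$ equals $\E S_n(\alpha)/n\sim\gamma/n$ at
$\lambda=n-1$. Being monotone, it is asymptotic to $\gamma/\lambda$ as
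$\lambda\to\infty$ through the reals. So (K1) gives
\[
g_\alpha(t)\sim\gamma\,\Phi(t)\sim\gamma\,g_1(t)\quad\text{as }t\searrow0.
\]

Let $B$ have density $k$ and be independent of $(\xi_\alpha,Y)$. Then
$B\xi_\alpha$ has the law of $\xi_1$, since for $x>0$
\[
\PP\{B\xi_\alpha>x\}=\frac1{\Gamma(\alpha)}\int_x^\infty
\Big(1-\frac xu\Big)^{\alpha-1}u^{\alpha-1}e^{-u}\dd u=e^{-x}.
\]
Hence $g_1(t)=\int_0^1g_\alpha(t/b)k(b)\dd b$. By Lemma 1, $g_\alpha$, and with
it $g_1$, belongs to $\RV_0(\beta)$ for some $0\le\beta<1$. As
$g_1(t)/t=\int_0^\infty e^{-tx}\overline G(x)\dd x$, we conclude from (K2) that
$\overline G\in\RV_\infty(-\beta)$. \hfill$\Box$

\medskip
This completes the proof of the theorem. Only the supplement remains.

\medskip\noindent\textit{Proof of Proposition 3}
Keep the notation above and write $s_n(z)=\E S_n(z)$, also for complex $z$.
Neither (\ref{first}), (\ref{second}) nor the last paragraph of the proof of
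Proposition 1 used (\ref{alpha}). In particular $\liminf_ns_n(a)>0$ for every
$a>1$, and it is enough to find $\alpha\in(1,2]$ such that $s_n(\alpha)$
converges.

We first show that
\begin{equation}\label{theta}
\sup_ns_n(\theta)<\infty\quad\text{for some }0<\theta<1.
\end{equation}
For $n\ge2$, integration by parts in (\ref{laplace}) gives
\begin{equation}\label{parts}
s_n(a)=n(n-1)\int_0^\infty g_a\,(1-g_1)^{n-2}\dd g_1 .
\end{equation}
Take $a=2$, split the integral at $t$, and put $y=g_1(t)$. Bounding $g_2$ by
$g_2(t)$ on the first part and by $g_1$ on the second, we get
$s_n(2)\le ng_2(t)+(1+ny)(1-y)^{n-1}$. With $A>0$, $n=\lceil A/y\rceil$ and
$t\searrow0$ this yields
\[
0<\liminf_{n\to\infty}s_n(2)
\le A\liminf_{t\searrow0}\frac{g_2(t)}{g_1(t)}+(1+A)e^{-A}.
\]
Choosing $A$ large shows that $g_2/g_1$ is bounded away from $0$ near zero.
This ratio is continuous, takes values in $(0,1)$ and tends to $1$ at infinity,
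so its infimum $\delta$ lies in $(0,1)$. Therefore
$tg_1'(t)=g_1(t)-g_2(t)\le(1-\delta)g_1(t)$, which gives
$g_1(t/b)\le b^{\delta-1}g_1(t)$ for $0<b<1$. Fix $\theta\in(1-\delta,1)$ and
let $W$ be an independent $\mathrm{Beta}(\theta,1-\theta)$ variable. Since
$W\xi_1$ has the law of $\xi_\theta$,
\[
g_\theta(t)=\E g_1(t/W)\le Cg_1(t),\qquad C=\E W^{\delta-1}<\infty .
\]
By (\ref{parts}), $s_n(\theta)\le Cs_n(1)=C$, which proves (\ref{theta}).

Next let $H(z)=\int_0^\infty h(t)t^{-z-1}\dd t$. For real $z>0$,
\begin{equation}\label{mellin}
H(z)=\E|X|^z\int_0^\infty(1-\cos u)\,u^{-z-1}\dd u ,
\end{equation}
so $\sigma=\sup\{z>0:H(z)<\infty\}$ lies in $[1,2]$, and $H$ is analytic for
$0<\Re z<\sigma$. Landau's theorem \cite[Chapter II, Theorem 5b]{Widder} states
that the Laplace transform of a nonnegative function is singular at its
abscissa of convergence, if this is finite. Applied to the part of the integral
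over $0<t<1$, with $t=e^{-x}$, it shows that $H$ has no analytic continuation
to a neighborhood of $\sigma$.

Put $\alpha=\sigma$ if $\sigma>1$ and $\alpha=2$ if $\sigma=1$, and suppose that
$s_n(\alpha)$ does not converge. By (\ref{theta}) the analytic functions $s_n$
are uniformly bounded on $\Re z>\theta$. The functions
$h_n(t)=\E\sum_jh(tR_j)$ are Lipschitz with constant $\E|X|$. Since
$h(u)\le\min(2,u\E|X|)$, (\ref{theta}) also gives
$0\le h_n(t)\le C'\min(t,t^\theta)$, with $C'$ independent of $n$. By the
theorems of Montel and Arzel\`a--Ascoli there are $n_i,m_i\to\infty$ such that,
pointwise,
\[
s_{n_i}-s_{m_i}\to\psi,\qquad h_{n_i}-h_{m_i}\to w,
\]
where $\psi$ is analytic on $\Re z>\theta$ and $\psi(\alpha)\ne0$. For
$\theta<\Re z<1$ a change of variable gives
$s_n(z)H(z)=\int_0^\infty h_n(t)t^{-z-1}\dd t$. By dominated convergence, for
these $z$,
\begin{equation}\label{cont}
\psi(z)H(z)=\int_0^\infty w(t)t^{-z-1}\dd t .
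\end{equation}

By (\ref{dist}) and (\ref{second}), $|w(t)|\le2t^2\eta(t)^2=O(t^2)$. If
$\sigma=2$, then $\E|X|^{3/2}<\infty$, so $\eta(t)=O(t^{1/2})$ and
$w(t)=O(t^3)$. As also $|w(t)|\le C't^\theta$, in every case the right side of
(\ref{cont}) is analytic in a strip $\theta<\Re z<\sigma'$ with
$\sigma'>\sigma$. Dividing it by $\psi$ continues $H$ meromorphically to this
strip. There is no pole at $\sigma$: if $\sigma>1$, then $\psi(\sigma)\ne0$,
and if $\sigma=1$, then $H(z)$ stays bounded as $z\nearrow1$, by (\ref{mellin})
and $\E|X|<\infty$. This contradicts Landau's theorem. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels,
\textit{Regular Variation}. Cambridge University Press, Cambridge, 1987.

\bibitem{Brei} L.~Breiman, On some limit theorems similar to the arc-sin law.
\textit{Teor. Verojatnost. i Primenen.} \textbf{10} (1965), 351--360.

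\bibitem{Feller} W.~Feller, \textit{An Introduction to Probability Theory and
Its Applications}, Vol.~II, 2nd ed. Wiley, New York, 1971.

\bibitem{FJT} A.~Fuchs, A.~Joffe and J.~Teugels, Expectation of the ratio of
the sum of squares to the square of the sum: exact and asymptotic results.
\textit{Theory Probab. Appl.} \textbf{46} (2002), 243--255.

\bibitem{KM12} P.~Kevei and D.~M. Mason, The asymptotic distribution of
randomly weighted sums and self-normalized sums. \textit{Electron. J. Probab.}
\textbf{17} (2012), no.~46, 1--21.

\bibitem{KM16} P.~Kevei and D.~M. Mason, On the Breiman conjecture.
\textit{Proc. Amer. Math. Soc.} \textbf{144} (2016), 4043--4053;
arXiv:1508.01533.

\bibitem{Lenzi} J.~Lenzi, Breiman's conjecture and normalized jumps of
subordinators. Preprint, 2026. (Title quoted from memory; see \cite{Pav}.)

\bibitem{MZ} D.~M. Mason and J.~Zinn, When does a randomly weighted
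self-normalized sum converge in distribution? \textit{Electron. Comm. Probab.}
\textbf{10} (2005), 70--81.

\bibitem{Pav} V.~Pavlenkov, Subsequential version of Breiman's conjecture.
Preprint, 2026, arXiv:2610.29551.

\bibitem{Widder} D.~V. Widder, \textit{The Laplace Transform}. Princeton
University Press, Princeton, 1941.

\end{thebibliography}

\end{document}
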